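\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A short proof of the selection of elementary solutions]
{A Short Proof of the Selection of Elementary Solutions in Non-Monotone
Vanishing Discount Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni, Yan and Zavidovique proved that the maximal viscosity solution of
\[
\lambda a(x)u(x)+H(x,Du(x))-A\lambda=c_0
\]
converges, as $\lambda\to0^+$, to the elementary solution of a prescribed
static class, when $A$ is large and $a$ is positive on that class and negative
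on the rest of the Mather set. We give a short proof. The maximal solution lies
above every subsolution, and a subsolution close to the expected limit is
obtained as a convex combination of two functions that do not depend on
$\lambda$. No calibrated curves, semigroups or large-time asymptotics are used.
The proof applies to continuous Hamiltonians with any number of static classes,
and it gives convergence as soon as $a$ has positive integral against one
Mather measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, let $H:T^*M\to\mathbb R$ be
convex and superlinear in the momentum, and let $c_0$ be its critical value.
The equation
\begin{equation}\label{E0}\tag{HJ$_0$}
H(x,Du(x))=c_0\quad\text{in }M
\end{equation}
usually has many solutions. We ask which one is the limit, as $\lambda\to0^+$,
of the maximal solution $u_\lambda$ of
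\begin{equation}\label{E}\tag{E$_\lambda$}
\lambda a(x)u(x)+H(x,Du(x))-A\lambda=c_0\quad\text{in }M,
\end{equation}
where $A$ is a constant and $a\in C(M)$ may change sign. All solutions and
subsolutions are continuous and are taken in the viscosity sense.

Ni, Yan and Zavidovique \cite[Theorem 1.1]{NYZ1} discovered that the sign of
$a$ on the Mather set can single out a static class, and that $u_\lambda$ then
tends to the elementary solution of this class. The purpose of this note is to
prove their theorem by a short argument which involves only subsolutions.

\subsection*{History of the problem}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan
\cite{LPV}. For $a\equiv1$ and $A=0$, Davini, Fathi, Iturriaga and Zavidovique
\cite{DFIZ} proved that the whole family converges, and they described the
limit by integral constraints against Mather measures. Degenerate monotone
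discounts were treated in \cite{Z,CFZZ}. In \cite{DNYZ} the coefficient $a$ may
change sign, but its integral against every Mather measure must be positive.
For sign-changing $a$, maximal solutions were constructed by semigroup methods
in \cite{NW}; see also \cite{JYZ}. A different way to select solutions, by an
additional small potential, is due to Chen \cite{Chen}.

The proof in \cite{NYZ1} assumes that $H$ is Tonelli and has finitely many
static classes. It uses the large-time behavior of the solution semigroup,
determines the order in which calibrated curves can visit the static classes,
and then studies exponentially weighted measures on these curves. In
\cite{NYZ2} the same authors treat continuous Hamiltonians whose Mather
quotient has zero one-dimensional Hausdorff measure. That proof also rests on
the large-time behavior and on measures carried by calibrated curves, and it
ends with an argument on the quotient. Recently Ni and Zavidovique \cite{NZ}
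found a short proof in the monotone case, by truncating calibrated curves. They
point out that it does not remove the condition on the quotient from the
non-monotone problem.

\subsection*{Motivation of this paper}

The hard half of these results is the lower bound for $u_\lambda$. A calibrated
curve may stay for a long time where $a<0$, and its discount weight then grows
exponentially. However, $u_\lambda$ is also the largest subsolution of
\eqref{E}, so one good subsolution is enough for a lower bound.

Suppose that $w$ is a subsolution of \eqref{E0} and that the integrals of $aw$
against Mather measures stay strictly below $A$. Ma\~n\'e's formula for the
critical value then provides $t,\delta>0$ and a function $z$ with
\[
H(x,Dz)+t\,(aw-A+\delta)\leqslant c_0 .
\]
By convexity, $w+\frac{\lambda}{t}(z-w)$ is a subsolution of \eqref{E} for
small $\lambda$. The sign of $a$ plays no role here: replacing $w$ by this
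function in the discount term costs $O(\lambda^2)$, and there is a margin of
$\delta\lambda$.

The ingredients have precedents. The upper bound and the description of the
limit by constraints come from \cite{DFIZ} and are also used in \cite{NYZ1}.
The existence of $z$ is a form of the known fact that Mather measures give the
one-sided derivatives of the critical value with respect to a potential; see
\cite{Mane,BC}. Convex combination with a strict subsolution is a classical
device \cite{Ishii2}. Subsolutions made of a limit and a corrector are used in
\cite{CGMQ} to study the leading-order limit of discounted value functions.
Our contribution is to combine these ideas into a barrier for \eqref{E}, which
replaces the dynamical part of \cite{NYZ1}.

\subsection*{Statement of the main result}

Throughout, $H\in C(T^*M)$, $a\in C(M)$, and we assume:
\begin{itemize}
\item[(H1)] $H(x,\cdot)$ is convex for every $x\in M$;
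\item[(H2)] $H(x,p)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$;
\item[(V)] $v_0$ is a solution of \eqref{E0} and $A>\max_M(av_0)$.
\end{itemize}
We write $h^\infty$ for the Peierls barrier, $\mathfrak M$ for the set of
projected Mather measures, and $\mathcal M$ for the projected Mather set; see
Section \ref{pre}. A \emph{static class in $\mathcal M$} is an equivalence
class of the relation $h^\infty(x,y)+h^\infty(y,x)=0$ on $\mathcal M$.

\begin{thm}\label{thm1}
Assume \emph{(H1)}, \emph{(H2)} and \emph{(V)}. If $a$ is positive somewhere,
then \eqref{E} has a maximal solution $u_\lambda$ for every $\lambda>0$.
Suppose that $M_*$ is a static class in $\mathcal M$ such that
\begin{itemize}
\item[(a)] $a>0$ on $M_*$ and $a\leqslant0$ on $\mathcal M\setminus M_*$.
\end{itemize}
Then the set $\mathfrak M_*$ of projected Mather measures supported in $M_*$ is
nonempty and, for any $x_0\in M_*$, the functions $u_\lambda$ converge
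uniformly as $\lambda\to0^+$ to $h^\infty(x_0,\cdot)+C$, where
\begin{equation}\label{C}
C=\inf_{\mu\in\mathfrak M_*}
\frac{\int_M a(y)\,h^\infty(y,x_0)\,d\mu(y)+A}{\int_M a(y)\,d\mu(y)} .
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{NYZ1}, where in addition $H$ is Tonelli, the
static classes are finite in number, $A>\|a\|_\infty\|v_0\|_\infty$, and $a<0$
on $\mathcal M\setminus M_*$. The existence statement needs some condition on
$a$, since there is no solution when $a\equiv0$; in \cite{NYZ1} it is proved
for sign-changing $a$.

Static classes serve only to compute the limit. Convergence itself is the
following statement, which we prove on the way. Let
\[
\mathcal S:=\Big\{w\text{ subsolution of \eqref{E0}}:\
\int_M aw\,d\mu\leqslant A\ \text{ for all }\mu\in\mathfrak M\Big\}.
\]

\begin{thm}\label{thm2}
Assume \emph{(H1)}, \emph{(H2)} and \emph{(V)}, and suppose that
$\int_M a\,d\mu>0$ for at least one $\mu\in\mathfrak M$. Then $\mathcal S$ has
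a largest element, it solves \eqref{E0}, and $u_\lambda$ converges uniformly to
it as $\lambda\to0^+$.
\end{thm}

In particular, under (V) the convergence in \cite[Remark 1]{NYZ2} holds with no
condition on the Mather quotient. The main theorem of \cite{NYZ2} also allows a
weaker hypothesis than (V), with strict subsolutions that depend on $\lambda$.
We do not address that case.

\begin{ex}
Let $H(x,p)=\|p\|_x^2-U(x)$, where $U\geqslant0$ is continuous and
$Z=\{U=0\}$ is nonempty. Then $c_0=0$, and $\mathfrak M$ consists of all
probability measures on $Z$. The constraints defining $\mathcal S$ thus reduce
to $aw\leqslant A$ on $Z$. Assume (V). If $a$ is positive at some point of $Z$,
then $u_\lambda$ converges to the largest subsolution of \eqref{E0} satisfying
this inequality, however complicated the set $Z$ is. If $x_0$ is the only such
point, the limit is $h^\infty(x_0,\cdot)+A/a(x_0)$.
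\end{ex}

\section{Preliminaries}\label{pre}

The three propositions of this section are standard, and they are the only
results on Hamilton--Jacobi equations that we quote. They also appear among the
preliminaries of \cite{NYZ1,NYZ2}.

\subsection*{Viscosity solutions}

For the following facts see \cite{Barles,Ishii1}. They require no monotonicity
in $u$.

\begin{prop}\label{visc}
Consider equations $H(x,Du)+g(x,u)=c_0$ in $M$, with $g$ continuous.
\begin{itemize}
\item[(i)] A continuous function $u$ is a subsolution if and only if it is
Lipschitz and $H(x,Du)+g(x,u)\leqslant c_0$ almost everywhere.
\item[(ii)] A pointwise supremum of subsolutions is a subsolution, provided
that it is finite and continuous.
\item[(iii)] If $u_n$ solves the equation with $g=g_n$, $u_n\to u$ uniformly,
and $g_n\to g$ locally uniformly, then $u$ solves the equation with $g$.
\end{itemize}
\end{prop}

\subsection*{Aubry--Mather theory}

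The Lagrangian $L(x,v)=\sup_p\,(p\cdot v-H(x,p))$ is continuous and
superlinear. A probability measure $\tilde\nu$ on $TM$ is \emph{closed} if
$\|v\|_x$ is $\tilde\nu$-integrable and $\int D\phi(x)\cdot v\,d\tilde\nu=0$
for all $\phi\in C^1(M)$. Dropping the tilde always means projecting to $M$.
The next statement is Ma\~n\'e's formula \cite{Mane}; for continuous
Hamiltonians see \cite[Theorem 5.7]{DFIZ}.

\begin{prop}\label{mane}
For every continuous Hamiltonian satisfying \emph{(H1)} and \emph{(H2)}, the
critical value $c_0$ is the least $c$ for which $H(x,Du)=c$ has a subsolution,
and
\[
-c_0=\min\Big\{\int_{TM}L\,d\tilde\nu:\ \tilde\nu\text{ closed}\Big\}.
\]
\end{prop}

The minimizers are the \emph{Mather measures}. Their projections form
$\mathfrak M$, and $\mathcal M$ is the closure of the union of the supports of
the elements of $\mathfrak M$. For $f\in C(M)$, the Hamiltonian $H+f$ has
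Lagrangian $L-f$. Applied to it, Proposition \ref{mane} says that
\emph{$H(x,Dz)+f(x)=c_0$ has a subsolution if and only if}
\begin{equation}\label{dual}
\int_M f\,d\nu\leqslant\int_{TM}(L+c_0)\,d\tilde\nu
\quad\text{for every closed measure }\tilde\nu .
\end{equation}

The Peierls barrier is
\[
h^\infty(x,y)=\liminf_{T\to+\infty}\ \inf_\gamma
\int_0^T\big[L(\gamma,\dot\gamma)+c_0\big]\,ds,
\]
where $\gamma$ runs over the absolutely continuous curves with $\gamma(0)=x$
and $\gamma(T)=y$. For its properties see \cite{Fathi} and, in the continuous
case, \cite[Proposition 3.6]{DZ} and \cite[Proposition 3.13]{Z}.

\begin{prop}\label{barrier}
The function $h^\infty$ is finite and Lipschitz, it satisfies the triangle
inequality, and $h^\infty(x,x)=0$ for $x\in\mathcal M$. Each function
$h^\infty(x,\cdot)$ solves \eqref{E0}. Every subsolution $w$ of \eqref{E0}
satisfies $w(y)-w(x)\leqslant h^\infty(x,y)$ for all $x,y\in M$.
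\end{prop}

\section{Proof of Theorem \ref{thm1}}

We first obtain $u_\lambda$ by Perron's method, together with uniform bounds.
The key step is Lemma \ref{key}, and Theorem \ref{thm2} follows at once from
it. We then identify the largest element of $\mathcal S$ under condition (a).

Let $\mathcal S_\lambda$ be the set of subsolutions $u$ of \eqref{E} with
$u\geqslant v_0$. By (V), it contains $v_0$. For $u\in\mathcal S_\lambda$,
inequality \eqref{dual} holds with $f=\lambda(au-A)$. Testing it on Mather
measures gives
\begin{equation}\label{constraint}
\int_M au\,d\mu\leqslant A\qquad\text{for all }u\in\mathcal S_\lambda,\
\mu\in\mathfrak M .
\end{equation}

\begin{lem}\label{bound}
Let $\Lambda>0$, $B\in\mathbb R$, and let $\sigma$ be a probability measure on
$M$ with $m:=\int_M a\,d\sigma>0$. The functions
$u\in\bigcup_{0<\lambda\leqslant\Lambda}\mathcal S_\lambda$ such that
$\int_M au\,d\sigma\leqslant B$ are uniformly bounded and equi-Lipschitz.
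\end{lem}

\begin{proof}
Such a function satisfies
$H(x,Du)\leqslant c_0+\Lambda(|A|+\|a\|_\infty\|u\|_\infty)$ almost everywhere.
By (H2), for each $\eta>0$ there is $K_\eta$, independent of $u$, such that
\begin{equation}\label{lip}
\Lip(u)\leqslant\eta\|u\|_\infty+K_\eta .
\end{equation}
Moreover, for every $x\in M$,
\[
m\,u(x)\leqslant B+\int_M a(y)\big(u(x)-u(y)\big)\,d\sigma(y)
\leqslant B+\|a\|_\infty\diam(M)\Lip(u).
\]
Choosing $\eta$ small, we get $\max u\leqslant\frac12\|u\|_\infty+K$ with $K$
independent of $u$. Since $u\geqslant v_0$, it follows that
$\|u\|_\infty\leqslant\max\{2K,\|v_0\|_\infty\}$. Now \eqref{lip} bounds
$\Lip(u)$.
\end{proof}

\begin{lem}\label{perron}
Suppose that $a(y)>0$ for some $y\in M$, and let $\lambda>0$. Then
$u_\lambda:=\sup\mathcal S_\lambda$ solves \eqref{E} and lies above every
subsolution of \eqref{E}. In particular, it is the maximal solution.
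\end{lem}

\begin{proof}
Each $u\in\mathcal S_\lambda$ satisfies $\lambda(au-A)\leqslant c_0-\min H$
almost everywhere, hence at $y$ by continuity. Lemma \ref{bound} with
$\sigma=\delta_y$ shows that $u_\lambda$ is finite and Lipschitz, so
$u_\lambda\in\mathcal S_\lambda$ by Proposition \ref{visc}(ii). For any
subsolution $u$ we have $\max\{u,v_0\}\in\mathcal S_\lambda$, hence
$u\leqslant u_\lambda$.

The supersolution property is the usual bump argument \cite{Ishii1}. Suppose
that $\phi\in C^1(M)$ touches $u_\lambda$ from below at $x$ and that
$\lambda(a(x)\phi(x)-A)+H(x,D\phi(x))<c_0$. For small $r>0$, the function
$\psi=\phi+r^2/2-d(x,\cdot)^2$ is a classical subsolution in the ball $B(x,r)$,
and $\psi<u_\lambda$ near the boundary of this ball. Replacing $u_\lambda$ by
$\max\{u_\lambda,\psi\}$ in the ball gives a subsolution that exceeds
$u_\lambda$ at $x$, which is impossible.
\end{proof}

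\begin{lem}\label{key}
Let $w$ be a subsolution of \eqref{E0} with
$\sup_{\mu\in\mathfrak M}\int_M aw\,d\mu<A$. Then, for small $\lambda>0$, there
are subsolutions $w_\lambda$ of \eqref{E} such that $w_\lambda\to w$ uniformly
as $\lambda\to0^+$.
\end{lem}

\begin{proof}
Choose $\delta>0$ so small that $f:=aw-A+\delta$ satisfies $\int_M f\,d\mu<0$
for all $\mu\in\mathfrak M$. We claim that there are $t>0$ and a Lipschitz
function $z$ with
\begin{equation}\label{corrector}
H(x,Dz)+tf\leqslant c_0\quad\text{almost everywhere.}
\end{equation}
If not, criterion \eqref{dual} fails for $f/n$ for every $n\geqslant1$. So
there are closed measures $\tilde\nu_n$ with
\[
0\leqslant\int_{TM}(L+c_0)\,d\tilde\nu_n<\frac1n\int_M f\,d\nu_n .
\]
Thus $\int f\,d\nu_n>0$ and $\int L\,d\tilde\nu_n\to-c_0$. As $L$ is
superlinear, the sequence $(\tilde\nu_n)$ is tight and $\|v\|_x$ is uniformly
integrable along it. Hence a subsequence converges weakly to a closed measure
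$\tilde\mu$. By lower semicontinuity $\int L\,d\tilde\mu\leqslant-c_0$, so
$\mu\in\mathfrak M$. But $\int f\,d\mu\geqslant0$, a contradiction. This proves
the claim.

For $0<\lambda\leqslant t$, put
\[
w_\lambda:=\Big(1-\frac\lambda t\Big)w+\frac\lambda t\,z .
\]
Then $w_\lambda\to w$ uniformly. By (H1) and \eqref{corrector}, we have
$H(x,Dw_\lambda)\leqslant c_0-\lambda f$ almost everywhere, and therefore
\[
\lambda(aw_\lambda-A)+H(x,Dw_\lambda)
\leqslant c_0+\lambda\big(a\,(w_\lambda-w)-\delta\big).
\]
The right-hand side is at most $c_0$ as soon as
$\|a\|_\infty\|w_\lambda-w\|_\infty\leqslant\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\sigma\in\mathfrak M$ with $\int a\,d\sigma>0$. By \eqref{constraint} and
Lemma \ref{bound}, the family $(u_\lambda)_{0<\lambda\leqslant1}$ is bounded
and equi-Lipschitz, hence relatively compact in $C(M)$. Let $u_*$ be its
uniform limit along some sequence $\lambda_n\to0^+$. Then $u_*$ solves
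\eqref{E0} by Proposition \ref{visc}(iii), and $u_*\in\mathcal S$ by
\eqref{constraint}.

Let $w\in\mathcal S$ and $0<\varepsilon<1$. By (H1) and (V), Lemma \ref{key}
applies to $(1-\varepsilon)w+\varepsilon v_0$. Since $u_\lambda$ lies above
every subsolution of \eqref{E}, we obtain
$u_*\geqslant(1-\varepsilon)w+\varepsilon v_0$. Letting $\varepsilon\to0$ gives
$u_*\geqslant w$. So every limit point $u_*$ is the largest element of
$\mathcal S$, and the whole family converges.
\end{proof}

From now on we assume (a) and fix $x_0\in M_*$.

\begin{lem}\label{restrict}
If $\mu\in\mathfrak M$ and $\mu(M_*)>0$, then
$\mu|_{M_*}/\mu(M_*)\in\mathfrak M_*$. In particular,
$\mathfrak M_*\neq\emptyset$.
\end{lem}

\begin{proof}
The set $M_*$ is compact because $h^\infty$ is continuous, and
$\mathcal M\setminus M_*=\mathcal M\cap\{a\leqslant0\}$ is compact too. Choose
$\chi\in C^1(M)$ equal to $1$ near the first set and to $0$ near the second.
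Write the Mather measure as $\tilde\mu=\tilde\mu_1+\tilde\mu_2$, where
$\tilde\mu_1$ is its part over $M_*$. For $\phi\in C^1(M)$,
\[
\int_{TM}D\phi\cdot v\,d\tilde\mu_1=\int_{TM}D(\chi\phi)\cdot v\,d\tilde\mu=0 .
\]
Thus $\tilde\mu_1$ and $\tilde\mu_2$ are nonnegative multiples of closed
measures. The two integrals $\int(L+c_0)\,d\tilde\mu_i$ are then nonnegative.
Their sum is zero, so both vanish, which proves the first assertion. Finally,
some $\mu\in\mathfrak M$ charges $M_*$, for otherwise all the supports would
lie in the compact set $\mathcal M\setminus M_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is Lemma \ref{perron}. By Lemma \ref{restrict} and (a), Theorem
\ref{thm2} applies and the constant $C$ in \eqref{C} is finite. It remains to
show that the solution $u_0:=h^\infty(x_0,\cdot)+C$ of \eqref{E0} is the
largest element of $\mathcal S$.

Let $w$ be a subsolution of \eqref{E0}. For $y\in M_*$, Proposition
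\ref{barrier} gives
\[
w(x_0)-w(y)\leqslant h^\infty(y,x_0)=-h^\infty(x_0,y)\leqslant w(x_0)-w(y).
\]
So $w=w(x_0)-h^\infty(\cdot,x_0)$ on $M_*$. Since $a>0$ there, the definition
of $C$ shows that
\begin{equation}\label{equiv}
\int_M aw\,d\mu\leqslant A\ \text{ for all }\mu\in\mathfrak M_*
\quad\Longleftrightarrow\quad w(x_0)\leqslant C .
\end{equation}
Hence every $w\in\mathcal S$ satisfies
$w\leqslant w(x_0)+h^\infty(x_0,\cdot)\leqslant u_0$. In particular
$v_0\leqslant u_0$, and since $a\leqslant0$ on $\mathcal M\setminus M_*$,
\[
au_0\leqslant av_0<A\quad\text{on }\mathcal M\setminus M_* .
\]
On the other hand $u_0(x_0)=C$, so \eqref{equiv} and Lemma \ref{restrict} give
\[
\int_{M_*}au_0\,d\mu\leqslant A\,\mu(M_*)\quad\text{for all }\mu\in\mathfrak M .
\]
The last two inequalities together yield $\int_M au_0\,d\mu\leqslant A$ for all
$\mu\in\mathfrak M$. Thus $u_0\in\mathcal S$, and it is the largest element.
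\end{proof}

\begin{rem}
The hypothesis on $a$ in Theorem \ref{thm2} cannot be weakened. Suppose that
$a$ is positive somewhere but $\int_M a\,d\mu\leqslant0$ for all
$\mu\in\mathfrak M$. Then Lemma \ref{key} applies to $v_0+k$ for every $k>0$,
so $u_\lambda\to+\infty$ uniformly.
\end{rem}

\end{document}
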